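\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Minimaxity under half-Cauchy priors\\ for several variance components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maruyama and Matsuda (2024) proved that a half-Cauchy prior on the single scale parameter of a normal hierarchical model gives a minimax estimator of a $p$-variate mean when $p\geq 7$.
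Multilevel models have several scale parameters, which usually receive independent copies of such a prior.
We show that the Bayes estimator is then not minimax in any dimension, as soon as the model has one component of full rank and one of lower rank. The same is true with any proper prior in place of the half-Cauchy.
The cause is independence. We give a joint prior for $d+1$ scales, with the same half-Cauchy marginals, that is minimax for every normalized design with a unit-level effect when $p\geq 70(d+2)$. A variant needs only $p\geq 2d+5$.
More generally, for priors that divide a total variance by Dirichlet proportions, we obtain a necessary and sufficient condition for minimaxity under all designs in high dimensions. It also decides which priors on a single scale are minimax in high dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $y$ follow the multilevel normal model
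\begin{equation}\label{model}
y\mid\beta\sim\mathcal{N}_p(\beta,I),\qquad
\beta\mid t\sim\mathcal{N}_p(0,\Sigma),\quad \Sigma=\sum_{j=0}^d t_jK_j,\qquad
t\sim\pi .
\end{equation}
Here $t_j=\lambda_j^2$ are the variance components, and the known nonnegative definite matrices $K_0,\dots,K_d$ are called the design.
A vector of random effects with incidence matrix $Z_j$ contributes a multiple of $Z_jZ_j^\T$, and a unit-level effect contributes $I$.
For example, if $\beta$ is the sum of a unit-level effect and a group effect, then $K_0=I$ and the rank of $K_1$ is the number of groups.
We estimate $\beta$ under the loss $\|\hat\beta-\beta\|^2$. The Bayes estimator is the posterior mean, and it is minimax if and only if its risk is at most $p$ for every $\beta$.

\citet{Gelman2006} and \citet{PS2012} recommended the half-Cauchy prior as a default for a scale $\lambda$. In terms of $t=\lambda^2$ its density is
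\begin{equation}\label{hC}
h_{\mathrm C}(t)\propto t^{-1/2}(1+t)^{-1},\qquad t>0 .
\end{equation}
For $d=0$ and $K_0=I$, \citet{MM2024} supported this recommendation by proving minimaxity for $p\geq7$.
Their work continues a long series of sufficient conditions for the one-component model, including \citet{Strawderman1971}, \citet{Berger1976}, \citet{Faith1978}, \citet{FSW1998}, \citet{Maruyama1998} and \citet{MM2023}.

In applications one often has $d\geq1$, with an independent half-Cauchy prior on each $\lambda_j$. Much less is known there.
\citet{IKG2019} met the problem in a nested model. They noted that minimaxity under the natural hierarchical prior is hard to establish, and changed the prior so as to remove the order constraint between the variances of the two strata.
\citet{BST2005} studied admissibility, rather than minimaxity, under priors on a covariance matrix.
For shrinkage toward several targets, \citet{George1986} obtained minimaxity from improper priors with superharmonic marginals, and \citet{BSG2026} recently obtained it from proper priors for finitely many target points.

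Our first result is that the usual practice is never minimax in such models, and that no other choice of the default prior can repair it.

\begin{theorem}\label{thm:indep}
Let $d\geq1$. Suppose that $K_0$ is nonsingular and that $K_1$ is singular and nonzero. Let $t_0,\dots,t_d$ be independent with a common probability distribution $H$ on $[0,\infty)$. Then the Bayes estimator is not minimax.
\end{theorem}

There is no condition on $p$, on $H$ or on $K_2,\dots,K_d$. The priors may also have different scales, since these can be absorbed into the $K_j$.
The theorem covers nested designs and crossed designs containing the highest-order interaction, whether balanced or not.
It is a qualitative statement: we do not claim that the excess risk is large.

The second result shows that the half-Cauchy marginals are not to blame. We write $\preceq$ for the order of nonnegative definiteness.

\begin{theorem}\label{thm:HC}
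Let $d\geq1$, $K_0=I$ and $T=t_0+\dots+t_d$. Let $K_1,\dots,K_d$ be arbitrary, normalized so that $0\preceq K_j\preceq I$.
\begin{enumerate}
\item\label{HC.1} Under the joint density $\pi(t)=(-1)^dh_{\mathrm C}^{(d)}(T)$, each of $\lambda_0,\dots,\lambda_d$ is standard half-Cauchy, and the Bayes estimator is minimax for $p\geq70(d+2)$.
\item\label{HC.2} Under $\pi(t)\propto(t_1\cdots t_d)^{-1/2}(1+T)^{-(d+3)/2}$, each of $\lambda_1,\dots,\lambda_d$ is standard half-Cauchy, and the Bayes estimator is minimax for $p\geq2d+5$.
\end{enumerate}
\end{theorem}

These priors are proper, so the minimax estimators are also admissible. No balance, commutativity or condition number assumption is made on the design.

Both priors have the form $t_j=Tw_j$, where $(w_0,\dots,w_d)$ has a Dirichlet distribution with parameters $(\alpha_0,\dots,\alpha_d)$ and is independent of $T$.
Priors that partition a total variance in this way were proposed, on grounds of interpretability and shrinkage, by \citet{Fuglstad2020}, \citet{Zhang2022} and \citet{AB2023}.
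When $K_0=I$, they are special cases of
\begin{equation}\label{joint}
\Sigma=T\{wI+(1-w)K\},\qquad T\sim H,\quad w\sim\mathrm{Beta}(\alpha_0,\alpha),
\end{equation}
where $T$, $w$ and the random matrix $K$ are independent. Indeed, take $w=w_0$, $\alpha=\alpha_1+\dots+\alpha_d$ and $K=\sum_{j\geq1}w_jK_j/(1-w_0)$.
For the probability distribution $H$ on $[0,\infty)$ we assume the following.
\begin{itemize}
\item[(A)] On $(0,\infty)$, $H$ has a density $h$ that is bounded away from $0$ and $\infty$ on compact sets and is eventually nonincreasing. An atom at $0$ is allowed.
\end{itemize}
The third result determines which of these priors are minimax for all designs in high dimensions.

\begin{theorem}\label{thm:iff}
Fix $\alpha_0,\alpha>0$, $M\geq1$ and $H$ satisfying (A). For the Bayes estimator under \eqref{joint}, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $p\geq5$, it is minimax for every nonrandom $K$ with $0\preceq K\preceq I$.
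\item[(ii)] There is $p_0=p_0(H,\alpha_0,\alpha,M)$ such that it is minimax for every $p\geq p_0$ and every distribution of $K$ on $\{0\preceq K\preceq MI\}$.
\item[(iii)] $\alpha_0\geq1$ and
\begin{equation}\label{ORV}
\liminf_{t\to\infty}\frac{h(2t)}{h(t)}>0 .
\end{equation}
\end{enumerate}
In the one-component model $\Sigma=TI$, condition \eqref{ORV} is equivalent to minimaxity for some $p\geq3$, and also to minimaxity for all sufficiently large $p$.
\end{theorem}

Condition \eqref{ORV} is O-regular variation of $h$ \citep{BGT1987}. It holds for half-$t$ priors on the scale and for inverse gamma and beta prime priors on the variance. It fails for half-normal, exponential, gamma and log-normal priors.
Negative results were previously available for low dimensions \citep{Strawderman1972} and for particular mixtures \citep{CW2026}. We are not aware of an earlier necessary and sufficient condition of this kind, even for one component.
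The condition $\alpha_0\geq1$ concerns only the share of the unit-level effect. It excludes the multivariate half-Cauchy prior on $(\lambda_0,\dots,\lambda_d)$, for which $\alpha_0=1/2$.

Section \ref{sec:SURE} derives the risk and a necessary condition for minimaxity. Section \ref{sec:indep} applies this condition to independent priors. Section \ref{sec:general} treats the general prior \eqref{joint}, and Section \ref{sec:HC} gives explicit dimensions for half-Cauchy type priors. The auxiliary lemmas are proved in the Appendix.

\section{Unbiased risk estimate and a necessary condition}\label{sec:SURE}

In this section $\pi$ is any probability distribution of $\Sigma$. Put
\[
V=I+\Sigma,\qquad B=V^{-1},\qquad L(y;V)=|V|^{-1/2}\exp(-y^\T V^{-1}y/2).
\]
Up to a constant factor, the marginal density of $y$ is $m(y)=\int L(y;V)\,\rd\pi$.
We write $\langle\cdot\rangle$ for the posterior expectation, taken with respect to $L\,\rd\pi/m$, and $\E$ for the expectation under $Y\sim\mathcal{N}_p(\beta,I)$.
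As in \citet{Brown1971}, the Bayes estimator is
\[
\hat\beta=y+\nabla\log m(y)=y-\langle B\rangle y .
\]
Since $0\preceq B\preceq I$, the gradient of $\log m$ has norm at most $\|y\|$ and its Hessian has norm at most $1+\|y\|^2$. Hence the identity of \citet{Stein1981} applies, and
\begin{equation}\label{SURE}
\E\|\hat\beta-\beta\|^2-p=\E\bigl[2\Delta\log m+\|\nabla\log m\|^2\bigr]
=\E\bigl[2D-\|\langle B\rangle Y\|^2\bigr],
\end{equation}
where $\Delta$ is the Laplacian and
\[
D=D(y)=\Delta m/m=\bigl\langle\|By\|^2-\tr B\bigr\rangle .
\]
Thus $2D\leq\|\langle B\rangle y\|^2$ for all $y$, which says that $\sqrt m$ is superharmonic, is sufficient for minimaxity.

A failure of this inequality at some $y$ does not disprove minimaxity. For the negative results we replace $\sqrt m$ by the geometric mean
\[
f(\beta)=\exp\Bigl\{\tfrac12\,\E\log m(Y)\Bigr\}.
\]

\begin{lemma}\label{lem:nec}
\begin{enumerate}
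\item\label{nec.1} If the Bayes estimator is minimax, then $\Delta f\leq0$ on $\R^p$.
\item\label{nec.2} For every $\beta$,
\[
e^{-p/2}m(\beta)\leq\int L(\beta;V)e^{-\tr B/2}\,\rd\pi\leq f(\beta)^2\leq\int L(\beta;V+I)\,\rd\pi\leq m(\beta/\sqrt2).
\]
\end{enumerate}
\end{lemma}

Part \ref{nec.1} is a form of the information inequality argument of \citet{HL1951} and \citet{Stein1956}. Part \ref{nec.2} lets us use it without estimating second derivatives of $m$.
We combine it with the following lower bound on how a superharmonic function decays away from a subspace.

\begin{lemma}\label{lem:barrier}
Let $q,r\geq1$, $\gamma>\max(0,r-2)$ and $\Lambda=q\pi\{\gamma(\gamma+2-r)\}^{-1/2}$, where $\pi$ is the circular constant. Let $0<\rho<s$. Suppose that $u$ is a $C^2$ function with $u\geq0$ and $\Delta u\leq0$ on
\[
\{(x,z)\in\R^q\times\R^r:\ \|x\|\leq\Lambda s,\ \rho\leq\|z\|\leq2s\},
\]
and that $u\geq\eta>0$ on the part of this set where $\|z\|=\rho$. Then
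\[
u(0,z)\geq(1-2^{-\gamma})\,\eta\,(\rho/s)^\gamma\quad\text{for }\|z\|=s .
\]
\end{lemma}

Appendix \ref{app:nec} contains the proofs of both lemmas.

\section{Non-minimaxity under independent priors (Proof of Theorem \ref{thm:indep})}\label{sec:indep}

Let $U$ be the range of $K_1$, with dimension $q$ and codimension $r=p-q$. Then $q,r\geq1$.
The idea is that, near a distant point of $U$, the marginal density is nearly a constant plus an integrable bump around $U$, and such a bump decays too fast for $f$ to be superharmonic.

Assume that the Bayes estimator is minimax, so that $\Delta f\leq0$. In this section $c$ and $C$ are positive constants that depend only on $H$ and the design and may change from line to line. For $1\leq n\leq p$ and $s\geq0$, put
\begin{equation}\label{gG}
g_n(s)=\int(1+t)^{-n/2}\exp\Bigl\{-\frac{s^2}{2(1+t)}\Bigr\}H(\rd t),\qquad
G_n(s)=\int_{1+t>s^2}(1+t)^{-n/2}H(\rd t).
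\end{equation}
Fix $t^*$ with $H([0,t^*])>0$.

A \emph{flat} is a sum of the ranges of some of the $K_j$, including $\{0\}$. There are finitely many flats.
For each $t$, order the components as $t_{j_0}\geq\dots\geq t_{j_d}$, breaking ties by index. Put $\tau_k=1+t_{j_k}$. Let $F_k$ be the sum of the ranges of $K_{j_0},\dots,K_{j_k}$, and let $F_{-1}=\{0\}$.
Let $k^*$ be the first $k$ with $F_k=\R^p$, and write $\tau=\tau_{k^*}$ and $F=F_{k^*-1}$. Thus $F\neq\R^p$, and $\tau$ is one of the numbers $1+t_j$.
By Lemma \ref{lem:flat} at the end of this section,
\begin{equation}\label{basic}
V\succeq c\tau I,\qquad y^\T By\geq c\,\dist(y,F)^2/\tau .
\end{equation}
Because $V\preceq V+\theta I\preceq2V$ for $0\leq\theta\leq1$, these bounds and those of Lemma \ref{lem:flat} also hold with $V+\theta I$ in place of $V$.

\medskip\noindent[\textbf{Step 1: regularity of $H$}]
Take a unit vector $v_0$ that lies in no proper flat. By \eqref{basic}, $m(sv_0)\leq Cg_p(cs)$ for all $s\geq 0$.
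If $t_1,\dots,t_d\leq t^*$, then
\begin{equation}\label{onlyzero}
c(1+t_0)I\preceq V\preceq C(1+t_0)I ,
\end{equation}
and so $m(y)\geq cg_p(C\|y\|)$. Therefore Lemma \ref{lem:g} below applies. In particular, $g_n(cs)$, $g_n(s)$ and $G_n(s)$ agree up to bounded factors. We use this repeatedly.

\medskip\noindent[\textbf{Step 2: the nearly constant part}]
Choose a unit vector $e\in U$ that lies only in those flats that contain $U$. Choose a unit vector $v\in U^\perp$ that lies in no proper flat containing $U$. Each choice only has to avoid finitely many proper subspaces. Define
\[
\cE=\{t:U\not\subset F\},\qquad b_R=\int_{\cE}L(Re;V)\,\rd\pi .
\]
On $\cE$ we have $\dist(e,F)\geq c$, so \eqref{basic} gives $b_R\leq Cg_p(R)$.
For large $R$, the event $\{1+t_0>R^2,\ t_1,\dots,t_d\leq t^*\}$ has $F=\{0\}$ and so lies in $\cE$. By \eqref{onlyzero} it contributes at least $cG_p(R)$. Hence
\begin{equation}\label{bR}
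cg_p(R)\leq b_R\leq Cg_p(R).
\end{equation}

Let $R\geq1$, $t\in\cE$, $0\leq\theta\leq1$ and $\|\beta-Re\|\leq\epsilon R$, with $\epsilon$ small and fixed. Then $Q=\beta^\T(V+\theta I)^{-1}\beta\geq cR^2/\tau$. For $L=L(\beta;V+\theta I)$, \eqref{basic} gives
\[
\|\nabla_\beta\log L\|\leq C\Bigl(\frac Q\tau\Bigr)^{1/2}\leq\frac{CQ}{R},\qquad
|\partial_\theta\log L|+\tr B\leq\frac{C(1+Q)}{\tau}\leq\frac{CQ(1+Q)}{R^2}.
\]
Also $L\leq C\tau^{-p/2}e^{-Q/2}$. It follows that
\[
\|\nabla_\beta L\|+|\partial_\theta L|+L\tr B\leq CR^{-1}\tau^{-p/2}\exp(-cR^2/\tau).
\]
The integral of the right-hand side is at most $Cg_p(R)/R\leq Cb_R/R$. Consequently
\begin{equation}\label{flatpart}
\Bigl|\int_{\cE}L(\beta;V)e^{-\tr B/2}\rd\pi-b_R\Bigr|
+\Bigl|\int_{\cE}L(\beta;V+I)\,\rd\pi-b_R\Bigr|
\leq Cb_R\,\frac{1+\|\beta-Re\|}{R}.
\end{equation}

\medskip\noindent[\textbf{Step 3: the bump}]
Let $P$ be the orthogonal projection onto $U$.
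For $t\notin\cE$, let $k$ be the first index with $U\subset F_k$. Then $k<k^*$ and $e\notin F_{k-1}$.
By Lemma \ref{lem:flat}, $V\succeq c(\tau_kP+\tau I)$, and hence $|V|\geq c\tau_k^q\tau^r$.
Let $\beta=Re+sv$ with $0\leq s\leq\epsilon R$. Then $\dist(\beta,F_{k-1})\geq cR$ and $\dist(\beta,F)=s\dist(v,F)\geq cs$. Averaging the two resulting bounds on the quadratic form gives
\[
L(\beta;V+I)\leq C\,\tau_k^{-q/2}e^{-cR^2/\tau_k}\;\tau^{-r/2}e^{-cs^2/\tau}.
\]
Here $\tau_k$ and $\tau$ come from two different components. We bound the right-hand side by its sum over all pairs of distinct components and use independence. This yields
\begin{equation}\label{bumpup}
\int_{\cE^c}L(Re+sv;V+I)\,\rd\pi\leq Cg_q(R)g_r(s).
\end{equation}

For a lower bound, let $1+t^*<\rho^2<R^2$ and consider the event
\[
\rho^2<1+t_0\leq R^2<1+t_1,\qquad t_2,\dots,t_d\leq t^*.
\]
On it $F=U$, so it lies in $\cE^c$. Moreover, $V$ lies between two constant multiples of $(1+t_1)P+(1+t_0)(I-P)$. Therefore, if $\|P\beta\|\leq2R$ and $\|(I-P)\beta\|\leq\rho$, then
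\begin{equation}\label{bumplow}
\int_{\cE^c}L(\beta;V)e^{-\tr B/2}\rd\pi\geq cG_q(R)\{G_r(\rho)-G_r(R)\}.
\end{equation}

\medskip\noindent[\textbf{Step 4: the contradiction}]
The function $g_r$ is continuous and strictly decreasing to $0$, and $g_p(R)/g_q(R)\to0$ by Lemma \ref{lem:g}. So, for large $R$, the equation
\begin{equation}\label{rho}
g_q(R)g_r(\rho)=g_p(R)
\end{equation}
defines a continuous function $\rho=\rho(R)$ with $\rho\to\infty$.
By Part \ref{g.4} of Lemma \ref{lem:g}, $g_r(R)/g_r(\rho)\to0$. By Part \ref{g.1}, this forces $\rho/R\to0$. Together with \eqref{bR}, it also shows that the right-hand side of \eqref{bumplow} is at least $cb_R$ for large $R$.

Let $\gamma=r-1/2$, let $\Lambda$ be as in Lemma \ref{lem:barrier}, and fix $N\geq2$. Consider the points $\beta=Re+x+z$ with
\[
x\in U,\quad z\in U^\perp,\qquad\|x\|\leq\Lambda N\rho,\quad\rho\leq\|z\|\leq2N\rho .
\]
They are within $o(R)$ of $Re$. Combine Part \ref{nec.2} of Lemma \ref{lem:nec} with \eqref{flatpart}--\eqref{rho}. Uniformly on this set, as $R\to\infty$,
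\begin{align*}
f(\beta)^2/b_R&\geq1-o(1),\\
f(\beta)^2/b_R&\geq1+c-o(1)\quad\text{if }\|z\|=\rho,\\
f(Re+N\rho v)^2/b_R&\leq1+Cg_r(N\rho)/g_r(\rho)+o(1).
\end{align*}
The constants $c$ and $C$ do not depend on $N$.
Apply Lemma \ref{lem:barrier} with $s=N\rho$ to $u=b_R^{-1/2}f-1+\epsilon_R$, where $\epsilon_R\to0$ is chosen so that $u\geq0$ on the set. Since $\rho(R)$ takes all large values, we obtain
\[
\liminf_{\rho\to\infty}\frac{g_r(N\rho)}{g_r(\rho)}\geq cN^{1/2-r}.
\]
Now choose $N$ with $cN^{1/2}>1$. Then $(N\rho)^rg_r(N\rho)\geq\rho^rg_r(\rho)>0$ for all large $\rho$. This contradicts Part \ref{g.3} of Lemma \ref{lem:g}, and Theorem \ref{thm:indep} follows. \qed

\medskip
We now state the two lemmas needed above. Their proofs are in Appendix \ref{app:indep}.

\begin{lemma}\label{lem:flat}
Let $P_k$ be the orthogonal projection onto $F_k$. There is $c>0$, depending only on the design, such that for all $t$, $y$ and $0\leq k\leq d$,
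\[
V\succeq c\tau_kP_k,\qquad y^\T By\geq c\,\dist(y,F_{k-1})^2/\tau_k .
\]
\end{lemma}

\begin{lemma}\label{lem:g}
Let $H$ be a probability distribution on $[0,\infty)$, and define $g_n$ and $G_n$ by \eqref{gG}. Suppose that the Bayes estimator under a prior $\pi$ is minimax. Suppose also that, for some $c_1,C_1>0$ and some unit vector $v_0$,
\[
m(y)\geq c_1g_p(C_1\|y\|)\ \text{ for all }y,\qquad m(sv_0)\leq C_1g_p(c_1s)\ \text{ for all }s\geq0 .
\]
Then there are $c,C>0$ such that the following hold for $n=1,\dots,p$.
\begin{enumerate}
\item\label{g.1} $g_n(2s)\geq cg_n(s)$ for all $s\geq0$.
\item\label{g.2} $cG_n(s)\leq g_n(s)\leq CG_n(s)$ for all $s\geq0$.
\item\label{g.3} $s^ng_n(s)\to0$ as $s\to\infty$.
\item\label{g.4} If $q,r\geq1$ and $q+r=p$, then $g_p(s)/g_q(s)\to0$ and $g_q(s)g_r(s)/g_p(s)\to0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\section{Minimaxity under general joint priors (Proof of Theorem \ref{thm:iff})}\label{sec:general}

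For the prior \eqref{joint} with $0\preceq K\preceq MI$, fix $y$ and let $\bar L(T)$ be the prior average of $L(y;V)$ over $(w,K)$. The posterior distribution of $T$ is $\bar L(T)H(\rd T)/m$. Put
\[
\kappa=\frac1{1+MT},\qquad\xi(T)=\frac{T\bar L'(T)}{\bar L(T)},\qquad A=\langle y^\T By\rangle .
\]
The implication (ii)$\Rightarrow$(i) is trivial. We prove the other two implications using Lemmas \ref{lem:id} and \ref{lem:crit} at the end of this section.

\medskip\noindent[\textbf{(iii)$\Rightarrow$(ii)}]
Let $p\geq4$, $\sigma=1/(100M)$ and $n=0.98p$. Here $C$ depends only on $H$, $\alpha_0$, $\alpha$ and $M$.
By (A) and \eqref{ORV}, $h(T)\leq Ch(T')$ whenever $T>\sigma$ and $1/2\leq T/T'\leq3/2$.
Part \ref{id.4} of Lemma \ref{lem:id}, with $s=\pm p^{-1/2}$, gives
\[
\frac{|\xi(T)|}{\sqrt p}\bar L(T)\leq e^{|\xi(T)|/\sqrt p}\bar L(T)
\leq e^{1/2}\Bigl\{\bar L\Bigl(\frac T{1+p^{-1/2}}\Bigr)+\bar L\Bigl(\frac T{1-p^{-1/2}}\Bigr)\Bigr\}.
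\]
Integrate over $T>\sigma$ against $h$ and against $\kappa h$, and change variables in the two terms on the right. This yields
\begin{equation}\label{xi}
\bigl\langle|\xi|\one_{T>\sigma}\bigr\rangle\leq C\sqrt p,\qquad
\bigl\langle\kappa|\xi|\one_{T>\sigma}\bigr\rangle\leq C\sqrt p\,\langle\kappa\rangle .
\end{equation}
For $T\leq\sigma$ we have $\xi\geq-p/200$ by Part \ref{id.2} of Lemma \ref{lem:id}. By the identity in the same part, for large $p$ and all $y$,
\[
A\geq0.99p-C\sqrt p+D\geq n+D .
\]

Next let $\|y\|^2>2n$. If $T\leq\sigma$, then $I\preceq V\preceq1.01I$, so $L\leq\exp(-\|y\|^2/2.02)$.
On the event $\{0.99\leq T\leq1,\ w\geq1-\sigma\}$, whose prior probability is a positive constant, $1.98I\preceq V\preceq2.01I$. Hence $L\geq2.01^{-p/2}\exp(-\|y\|^2/3.96)$ there. Therefore, for large $p$,
\[
\langle\one_{T\leq\sigma}\rangle\leq C\exp(0.35p-0.24\|y\|^2)\leq C\exp(-0.06\|y\|^2)\leq\frac{n^2}{20\|y\|^4}.
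\]
For $T>\sigma$ we have $1/T\leq101M\kappa$. Thus Part \ref{id.3} of Lemma \ref{lem:id} and \eqref{xi} give
\[
D\leq\frac{n^2}{20\|y\|^2}+C\sqrt p\,\langle\kappa\rangle .
\]
For large $p$, both conditions of Lemma \ref{lem:crit} hold, and (ii) follows.

\medskip\noindent[\textbf{(i)$\Rightarrow$(iii)}]
Now $p$ is fixed and the constants may depend on it.
First take $K=I$. Then $m(y)=g_p(\|y\|)$, so Lemma \ref{lem:g} applies.
By the monotonicity in (A), for $3\leq n\leq p$ and large $s$,
\begin{equation}\label{Gh}
cs^{2-n}h(2s^2)\leq G_n(s)\leq Cs^{2-n}h(s^2-1).
\end{equation}
Lemma \ref{lem:g} gives $G_p(3s)\geq cG_p(s)$. Hence $h(4s^2)\geq h(9s^2-1)\geq ch(2s^2)$ for large $s$, which is \eqref{ORV}. So far we have used only $p\geq3$.

Suppose that $\alpha_0<1$. Let $K$ be the projection onto the first $q=p-2\geq3$ coordinates, and write $\beta=(x,z)\in\R^q\times\R^2$. Then
\[
L(\beta;V)=(1+T)^{-q/2}(1+Tw)^{-1}\exp\Bigl\{-\frac{\|x\|^2}{2(1+T)}-\frac{\|z\|^2}{2(1+Tw)}\Bigr\}.
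\]
Let $\gamma=(1-\alpha_0)/2$, let $\Lambda$ be as in Lemma \ref{lem:barrier} with $r=2$, and let $s$ be large.
The event $\{s^2<T<2s^2,\ w<s^{-2}\}$ has prior probability at least $cs^{2-2\alpha_0}h(s^2)$. On it $L\geq cs^{-q}$ for $\|x\|\leq\Lambda s$ and $\|z\|=1$.
By Lemma \ref{lem:nec}, $f^2\geq cs^{2-2\alpha_0-q}h(s^2)$ at these points. Lemma \ref{lem:barrier} with $\rho=1$ then gives
\begin{equation}\label{lowalpha}
f(0,z)^2\geq cs^{1-\alpha_0}s^{-q}h(s^2)\quad\text{for }\|z\|=s .
\end{equation}
On the other hand, $a^{-1}e^{-s^2/(4a)}\leq Cs^{-2}e^{-s^2/\{8(1+T)\}}$ for $a=1+Tw\leq1+T$. Hence, by Lemma \ref{lem:g}, \eqref{Gh} and \eqref{ORV},
\[
f(0,z)^2\leq m(0,z/\sqrt2)\leq Cs^{-2}g_q(s/2)\leq Cs^{-q}h(s^2).
\]
This contradicts \eqref{lowalpha} as $s\to\infty$. So $\alpha_0\geq1$.

\medskip\noindent[\textbf{One component}]
When $K=I$, the prior does not involve $w$. Necessity of \eqref{ORV} was shown above for every $p\geq3$, and sufficiency for large $p$ is (ii) with $\alpha_0=1$. \qed

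\medskip
The next two lemmas, proved in Appendix \ref{app:joint}, will also be applied in Section \ref{sec:HC}.

\begin{lemma}\label{lem:id}
Consider the prior \eqref{joint} with $\alpha_0\geq1$, $M\geq1$ and $0\preceq K\preceq MI$.
\begin{enumerate}
\item\label{id.1} For $y\neq0$, $\|\langle B\rangle y\|^2\geq A^2/\|y\|^2$ and $A\geq\|y\|^2\langle\kappa\rangle$.
\item\label{id.2} $A=p+D+2\langle\xi\rangle$. Also $\xi\geq-pMT/2$ and $|\xi|\leq(p+\|y\|^2)\min(1,MT)/2$.
\item\label{id.3} For every $\sigma>0$,
\[
D\leq\|y\|^2\langle\one_{T\leq\sigma}\rangle+2\Bigl\langle\frac{\alpha+\xi}T\one_{T>\sigma}\Bigr\rangle .
\]
\item\label{id.4} For $T>0$ and $|s|\leq1/2$, $\ \bar L\{T/(1+s)\}\geq\bar L(T)\exp\{-s\xi(T)-ps^2/2\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:crit}
In the setting of Lemma \ref{lem:id}, the Bayes estimator is minimax if there is $n>0$ such that $A\geq n+D$ for all $y$, and
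\[
D\leq\frac{n^2}{20\|y\|^2}+\frac{9n}{20}\langle\kappa\rangle\quad\text{whenever }\|y\|^2>2n .
\]
\end{lemma}

\section{Minimaxity under joint half-Cauchy priors (Proof of Theorem \ref{thm:HC})}\label{sec:HC}

Theorem \ref{thm:HC} will follow from an explicit version of Theorem \ref{thm:iff}. Throughout this section $M=1$, so $\kappa=1/(1+T)$.

\begin{theorem}\label{thm:explicit}
Consider the prior \eqref{joint} with any distribution of $K$ on $\{0\preceq K\preceq I\}$. Let $H$ have a positive $C^1$ density $h$ on $(0,\infty)$ and no atom at $0$. The Bayes estimator is minimax in each of the following cases.
\begin{enumerate}
\item\label{ex.1} $\alpha_0\geq1$, $p\geq70(\alpha+2)$, and
\begin{equation}\label{elast}
-\frac12-\frac T{1+T}\leq\frac{Th'(T)}{h(T)}\leq\alpha\quad\text{for all }T>0 .
\end{equation}
\item\label{ex.2} $\alpha_0\geq1$, $h(T)\propto T^\alpha(1+T)^{-\alpha-1-a}$ with $a>0$, and $p\geq4\alpha+4+2a$.
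\end{enumerate}
\end{theorem}

The lower bound in \eqref{elast} says that $h/h_{\mathrm C}$ is nondecreasing, so Part \ref{ex.1} includes a half-Cauchy prior on the total scale $\sqrt T$. We have not optimized the constant $70$.
As $\alpha\to0$, Part \ref{ex.2} reduces to the condition of \citet{Strawderman1971} for one component.
The number of components enters only through $\alpha$. For example, $\alpha_0=1$, $\alpha_1=\dots=\alpha_d=1/d$ and $a=1/2$ give a proper Bayes minimax estimator for all $p\geq9$ and all $d$.

\begin{proof}
In both cases $Th'/h$ is bounded, and $\xi$ is bounded for fixed $y$. Since $h$ is integrable, $Th(T)$ tends to $0$ along sequences approaching $0$ and $\infty$. As $\bar L\leq1$, we may integrate by parts to get
\begin{equation}\label{ibp}
\langle\xi\rangle=-\Bigl\langle1+\frac{Th'}h\Bigr\rangle,\qquad
\Bigl\langle\frac\xi T\one_{T>\sigma}\Bigr\rangle\leq\Bigl\langle-\frac{h'}h\one_{T>\sigma}\Bigr\rangle\quad(\sigma>0).
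\end{equation}

\noindent[\textbf{Part \ref{ex.1}}]
Let $n=p-2\alpha-2$. Then $n\geq34p/35$ and $n\geq68\alpha+138$.
By \eqref{elast}, \eqref{ibp} and Lemma \ref{lem:id}, $A\geq n+D$ for all $y$.
Take $\sigma=1/14$, so that $1/T\leq15\kappa$ for $T>\sigma$. Part \ref{id.3} of Lemma \ref{lem:id} gives
\begin{equation}\label{Dexp}
D\leq\|y\|^2\langle\one_{T\leq\sigma}\rangle+2\Bigl\langle\Bigl(\frac{\alpha+1/2}T+\kappa\Bigr)\one_{T>\sigma}\Bigr\rangle
\leq\|y\|^2\langle\one_{T\leq\sigma}\rangle+(30\alpha+17)\langle\kappa\rangle ,
\end{equation}
and $30\alpha+17\leq9n/20$.

It remains to bound $\langle\one_{T\leq\sigma}\rangle$ for $\|y\|^2>2n\geq68p/35$.
If $T\leq\sigma$, then $L\leq\exp(-7\|y\|^2/15)$.
If $0.8\leq T\leq1$ and $w\geq0.9$, then $0.95(1+T)I\preceq V\preceq(1+T)I$, and so
\[
L\geq(1+T)^{-p/2}\exp\Bigl\{-\frac{\|y\|^2}{1.9(1+T)}\Bigr\}\geq1.8^{-p/2}\exp\Bigl(-\frac{\|y\|^2}{3.42}\Bigr).
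\]
The second inequality holds because the middle expression increases in $T$ as long as $1+T\leq\|y\|^2/(0.95p)$, and the latter bound exceeds $2$.
Since $\alpha_0\geq1$, the prior probability of $w\geq0.9$ is at least $10^{-\alpha}$. Since $h/h_{\mathrm C}$ is nondecreasing,
\[
\frac{H([0,\sigma])}{H([0.8,1])}\leq\frac{\arctan\sqrt{1/14}}{\arctan1-\arctan\sqrt{0.8}}<5 .
\]
Therefore
\[
\langle\one_{T\leq\sigma}\rangle\leq5\cdot10^\alpha\exp(0.294p-0.174\|y\|^2)
\leq5\cdot10^\alpha e^{-0.044p}\,e^{-0.174(\|y\|^2-2n)}.
\]
We have $0.044p\geq3.08\alpha+6.16$ and $5e^{-6.16}<1/80$. Also $2\log\{\|y\|^2/(2n)\}\leq(\|y\|^2-2n)/n$ and $1/n<0.174$. Hence
\[
\langle\one_{T\leq\sigma}\rangle\leq\frac1{80}\Bigl(\frac{2n}{\|y\|^2}\Bigr)^2=\frac{n^2}{20\|y\|^4}.
\]
In view of \eqref{Dexp}, Lemma \ref{lem:crit} gives minimaxity.

\medskip\noindent[\textbf{Part \ref{ex.2}}]
Put $\nu=\alpha+1+a$ and $k=\langle\kappa\rangle\leq1$. Here
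\[
\frac\alpha T-\frac{h'}h=\nu\kappa,\qquad1+\frac{Th'}h=\nu\kappa-a .
\]
Use \eqref{ibp} in Part \ref{id.3} of Lemma \ref{lem:id} and let $\sigma\downarrow0$. This gives $D=2\nu k-2b$ for some $b=b(y)\geq0$.
Part \ref{id.2} of that lemma then gives $A=p+2a-2b$, and Part \ref{id.1} gives $\|\langle B\rangle y\|^2\geq Ak$ for $y\neq0$. Thus
\[
2D-\|\langle B\rangle y\|^2\leq(4\nu-p-2a)k-2b(2-k)\leq(4\alpha+4+2a-p)k\leq0 ,
\]
and minimaxity follows from \eqref{SURE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HC}]
\mbox{}

\noindent[\textbf{Part \ref{HC.1}}]
Let $\psi_d=(-1)^dh_{\mathrm C}^{(d)}$. The function $h_{\mathrm C}$ is a product of two completely monotone functions, so $\psi_d$ is positive and decreasing, and $\int_0^\infty\psi_d(T+t)\,\rd t=\psi_{d-1}(T)$.
Hence $\psi_d(t_0+\dots+t_d)$ is a probability density whose one-dimensional marginals all equal $h_{\mathrm C}$. This is the usual construction of $\ell_1$-norm symmetric distributions; see \citet{MN2009}.

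The proportions $t_j/T$ are uniform on the simplex and independent of $T$. Thus \eqref{joint} holds with $\alpha_0=1$, $\alpha=d$ and $h(T)=T^d\psi_d(T)/d!$.
Since $\psi_d$ decreases, $Th'/h\leq d$.
By Leibniz's rule, $h/h_{\mathrm C}$ is a polynomial in $T/(1+T)$ with positive coefficients, so it is nondecreasing. Therefore \eqref{elast} holds, and Part \ref{ex.1} of Theorem \ref{thm:explicit} applies.

\medskip\noindent[\textbf{Part \ref{HC.2}}]
This prior is the law of $t_j=X_j/X$, where $X_0\sim\chi^2_2$ and $X_1,\dots,X_d,X\sim\chi^2_1$ are independent. So $\lambda_1,\dots,\lambda_d$ are standard half-Cauchy.
The prior has the form \eqref{joint} with $\alpha_0=1$, $\alpha=d/2$ and $h(T)\propto T^{d/2}(1+T)^{-(d+3)/2}$. Part \ref{ex.2} of Theorem \ref{thm:explicit} with $a=1/2$ gives the condition $p\geq2d+5$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:nec} and \ref{lem:barrier}}\label{app:nec}

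\noindent[\textbf{Lemma \ref{lem:nec}}]
Let $u(\beta)=\E\log m(Y)$. The growth bounds stated before \eqref{SURE} justify $\nabla u=\E\nabla\log m$ and $\Delta u=\E\Delta\log m$. By \eqref{SURE} and Jensen's inequality,
\[
\E\|\hat\beta-\beta\|^2-p\geq2\Delta u+\|\nabla u\|^2=4\Delta f/f ,
\]
which proves Part \ref{nec.1}.

By H\"older's inequality, the function
\[
S\mapsto\log\int|V|^{-1/2}\exp\{-\tr(BS)/2\}\,\rd\pi
\]
is convex on nonnegative definite matrices. Its value at $YY^\T$ is $\log m(Y)$, and $\E YY^\T=\beta\beta^\T+I$. Jensen's inequality gives the second inequality of Part \ref{nec.2}, and the first follows from $\tr B\leq p$.
By concavity of the logarithm, $f^2\leq\E m(Y)=\int L(\beta;V+I)\,\rd\pi$.
Finally, $V\preceq V+I\preceq2V$ implies $L(\beta;V+I)\leq L(\beta/\sqrt2;V)$.

\medskip\noindent[\textbf{Lemma \ref{lem:barrier}}]
Let $\ell=\Lambda s/\sqrt q$. On the set $\{\max_i|x_i|\leq\ell,\ \rho\leq\|z\|\leq2s\}$, define
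\[
\phi(x,z)=\eta\rho^\gamma\bigl\{\|z\|^{-\gamma}-(2s)^{-\gamma}\bigr\}\prod_{i=1}^q\cos\frac{\pi x_i}{2\ell}.
\]
We have $\Delta_z\|z\|^{-\gamma}=\gamma(\gamma+2-r)\|z\|^{-\gamma-2}$. The product of cosines is an eigenfunction of $-\Delta_x$ with eigenvalue
\[
\frac{q\pi^2}{4\ell^2}=\frac{\gamma(\gamma+2-r)}{(2s)^2}\leq\frac{\gamma(\gamma+2-r)}{\|z\|^2}.
\]
Hence $\Delta\phi\geq0$. Moreover $\phi\leq\eta$ where $\|z\|=\rho$, and $\phi=0$ on the rest of the boundary. The minimum principle for $u-\phi$ gives $u\geq\phi$. Evaluating at $x=0$ and $\|z\|=s$ gives the claim.

\section{Proofs of Lemmas \ref{lem:flat} and \ref{lem:g}}\label{app:indep}

\noindent[\textbf{Lemma \ref{lem:flat}}]
The matrix $K_{j_0}+\dots+K_{j_k}$ has range $F_k$, and there are finitely many such sums. Hence
\[
V\succeq I+t_{j_k}(K_{j_0}+\dots+K_{j_k})\succeq c\tau_kP_k .
\]
Let $z$ be the projection of $y$ onto $F_{k-1}^\perp$. Then $K_{j_i}z=0$ for $i<k$, so $z^\T Vz\leq C\tau_k\|z\|^2$. By the Cauchy--Schwarz inequality,
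\[
\|z\|^4=(y^\T z)^2\leq(y^\T By)(z^\T Vz)\leq C\tau_k\|z\|^2\,y^\T By .
\]
Since $\|z\|=\dist(y,F_{k-1})$, the second bound follows.

\medskip\noindent[\textbf{Part \ref{g.1} of Lemma \ref{lem:g}}]
The function $f$ is positive and superharmonic. The ball with center $Nsv_0$ and radius $(N+1)s$ contains the ball $\|\beta\|\leq s$. So the mean value inequality gives
\[
f(Nsv_0)\geq(N+1)^{-p}\min_{\|\beta\|\leq s}f(\beta).
\]
By Part \ref{nec.2} of Lemma \ref{lem:nec} and the assumed bounds on $m$,
\[
C_1g_p(c_1Ns/\sqrt2)\geq(N+1)^{-2p}e^{-p/2}c_1g_p(C_1s).
\]
The choice $N=2\sqrt2\,C_1/c_1$ proves the claim for $n=p$.
For $n<p$, $g_n(s)$ is a constant multiple of $\int_{\R^{p-n}}g_p\{(s^2+\|x\|^2)^{1/2}\}\,\rd x$, and
\[
g_p\{(4s^2+\|x\|^2)^{1/2}\}\geq g_p\{2(s^2+\|x\|^2)^{1/2}\}\geq cg_p\{(s^2+\|x\|^2)^{1/2}\}.
\]

\medskip\noindent[\textbf{Part \ref{g.2}}]
Clearly $g_n\geq e^{-1/2}G_n$. For an integer $k\geq1$, split the integral defining $g_n(2^ks)$ at $1+t=s^2$. With Part \ref{g.1} this gives
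\[
c^kg_n(s)\leq g_n(2^ks)\leq G_n(s)+e^{-(4^k-1)/2}g_n(s).
\]
Choose $k$ with $e^{-(4^k-1)/2}\leq c^k/2$.

\medskip\noindent[\textbf{Part \ref{g.3}}]
We have $s^ng_n(s)=\int\chi\{s^2/(1+t)\}H(\rd t)$ with $\chi(x)=x^{n/2}e^{-x/2}$. The function $\chi$ is bounded and vanishes at infinity, and $H$ is a probability distribution. The claim follows by dominated convergence.

\medskip\noindent[\textbf{Part \ref{g.4}}]
By definition, $G_p(s)\leq s^{-r}G_q(s)$. The functions $(1+t)^{-q/2}$ and $(1+t)^{-r/2}$ are both decreasing. Chebyshev's association inequality, applied to the restriction of $H$ to $\{1+t>s^2\}$, therefore gives
\[
G_q(s)G_r(s)\leq H(\{t:1+t>s^2\})\,G_p(s).
\]
Both limits now follow from Part \ref{g.2}.

\section{Proofs of Lemmas \ref{lem:id} and \ref{lem:crit}}\label{app:joint}

\noindent[\textbf{Part \ref{id.1} of Lemma \ref{lem:id}}]
Apply the Cauchy--Schwarz inequality to $A=y^\T\langle B\rangle y$, and note that $B\succeq\kappa I$.

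\medskip\noindent[\textbf{Part \ref{id.2}}]
Fix $(w,K)$. Let $\mu_i\in[0,M]$ be the eigenvalues of $wI+(1-w)K$, and let $y_i$ be the coordinates of $y$ in an orthonormal eigenbasis. The eigenvalues of $B$ are $b_i=1/(1+T\mu_i)$, and
\begin{equation}\label{Tder}
T\partial_T\log L=\frac12\sum_{i=1}^p(1-b_i)(b_iy_i^2-1)
=\frac12\bigl\{y^\T By-p-(\|By\|^2-\tr B)\bigr\}.
\end{equation}
The posterior expectation of \eqref{Tder} given $T$ is $\xi(T)$. Taking the full posterior expectation gives the identity. The two bounds follow from $0\leq1-b_i\leq\min(1,MT)$.

\medskip\noindent[\textbf{Part \ref{id.3}}]
Write $V=(1+t)I+SK$ with $t=Tw$ and $S=T(1-w)$. At fixed $S$,
\[
2\partial_t\log L=\|By\|^2-\tr B,\qquad T\partial_t=T\partial_T+(1-w)\partial_w .
\]
The first expression is at most $\|y\|^2$, which deals with the event $T\leq\sigma$.
For fixed $T>0$ and $K$, an integration by parts gives
\[
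\int_0^1w^{\alpha_0-1}(1-w)^\alpha\,\partial_wL\,\rd w\leq\alpha\int_0^1w^{\alpha_0-1}(1-w)^{\alpha-1}L\,\rd w .
\]
Indeed, since $\alpha_0\geq1$, the boundary term at $w=0$ and the term from differentiating $w^{\alpha_0-1}$ are both nonpositive.
Hence the posterior expectation of $\partial_t\log L$ given $T$ is at most $(\xi+\alpha)/T$. This deals with the event $T>\sigma$.

\medskip\noindent[\textbf{Part \ref{id.4}}]
With $\omega=1/T$,
\[
T^{p/2}L=\prod_{i=1}^p(\omega+\mu_i)^{-1/2}\exp\Bigl\{-\frac{y_i^2}2\frac\omega{\omega+\mu_i}\Bigr\}
\]
is log-convex in $\omega$. Mixtures preserve log-convexity, so $\Phi(\omega)=\log\{T^{p/2}\bar L(T)\}$ is convex. Its derivative satisfies $\omega\Phi'(\omega)=-p/2-\xi(T)$. The tangent line inequality at $\omega$, evaluated at $(1+s)\omega$, reads
\[
\log\bar L\{T/(1+s)\}\geq\log\bar L(T)-s\xi(T)-\frac p2\{s-\log(1+s)\}.
\]
It remains to note that $s-\log(1+s)\leq s^2$ for $|s|\leq1/2$.

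\medskip\noindent[\textbf{Lemma \ref{lem:crit}}]
By \eqref{SURE} it suffices to show that $2D\leq\|\langle B\rangle y\|^2$ when $D>0$. In that case $y\neq0$ and $A>n$. By Part \ref{id.1} of Lemma \ref{lem:id}, it is enough to prove $2D\leq A^2/\|y\|^2$.
If $\|y\|^2\leq2n$, then
\[
A^2\geq(n+D)^2\geq4nD\geq2D\|y\|^2 .
\]
If $\|y\|^2>2n$, note that $A^2/\|y\|^2$ is at least $n^2/\|y\|^2$ and at least $n\langle\kappa\rangle$. Hence
\[
2D\leq\frac1{10}\frac{n^2}{\|y\|^2}+\frac9{10}n\langle\kappa\rangle\leq\frac{A^2}{\|y\|^2}.
\]

\end{document}
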